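\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FP}{\mathcal{S}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}

\title{Existence of the extended belief propagation curve\\ for the Gaussian channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended belief propagation (EBP) curve of a low-density parity-check ensemble is a path of fixed points, stable or not, of density evolution. Its existence, assumed in the EBP area theorem, is an open problem beyond the erasure channel. We construct it as a piecewise analytic path for a class of channels which includes the Gaussian and the Rayleigh fading channels, and for all ensembles with variable degrees at least two and check degrees at least three. We also show that the fixed point reached by the decoder is piecewise analytic in the noise, and that each of its jumps is a fold of an analytic curve. The tools are a Lyapunov--Schmidt reduction among signed measures, which turns out to preserve positivity, and the Krein--Rutman theorem for the degradation order.
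\end{abstract}

\noindent{\bf MSC-class:} 94B35, 47J15, 47H07.

\section{Introduction}

A finite measure $a$ on $(-\infty,+\infty]$ is {\it symmetric} if $a(-dx)=e^{-x}a(dx)$ on $\RR$. Symmetric probability measures are the laws of log-likelihood ratios of binary-input symmetric channels. Belief propagation (BP) on a long low-density parity-check code acts on them by a nonlinear map, {\it density evolution} \cite{RU}. As the noise decreases, the fixed point reached by the decoder may jump.

M\'easson, Montanari, Richardson and Urbanke \cite{MMRU} proposed to continue the fixed points through the jumps, along unstable branches. The resulting {\it EBP curve} underlies the Maxwell construction, and they proved that a smooth curve joining the two trivial fixed points encloses an area equal to the design rate. On the erasure channel the problem is scalar and the curve is explicit \cite{MMU}. For other channels they computed it numerically and left its existence and regularity open.

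Some partial results are available. In \cite{MMRU}, Schauder's theorem yields a fixed point of each prescribed entropy for a class of ensembles, with no continuity in the entropy. Regularity is known where density evolution is a contraction (\cite{MMRU}, \cite{KRU}), which excludes the turning points and the unstable branches. Rathi and Urbanke \cite{RaU} obtained related curves in some cases from the Krasnoselskii--Rabinowitz theorem. The proofs of threshold saturation (\cite{KRU}, \cite{KYMP}) are arranged so as not to need the curve. Here we construct it for the Gaussian channel and its relatives.

\bigskip
Let $\XX$ be the set of symmetric probability measures. For $s=\tanh(x/2)\in[0,1]$, let $\beta_s\in\XX$ have masses $(1\pm s)/2$ at $\pm x$. Every symmetric measure is a unique mixture of the $\beta_s$, and for a function $\psi$ on $[0,1]$ we write
\[ \langle\psi,a\rangle=\int\psi\big(\tanh(|x|/2)\big)\,a(dx). \]
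Thus $\XX$ is identified with the probability measures on $[0,1]$. With the weak topology it is convex, compact and metrizable. Set $\Delta_0=\beta_0$ and $\Delta_\infty=\beta_1$. The Bhattacharyya parameter, twice the error probability, and the entropy are
\[ B(a)=\langle\sqrt{1-s^2},a\rangle=\int e^{-x/2}\,da,\qquad E(a)=\langle 1-s,a\rangle=\int\min(1,e^{-x})\,da, \]
and $H(a)=\langle h_2((1-s)/2),a\rangle$, where $h_2$ is the binary entropy in bits.

There are two products. The first is the convolution $a*b$. The second, $a\odot b$, is the image of $a\otimes b$ under the map $(x,y)\mapsto x\boxplus y$ given by
\[ \tanh\frac{x\boxplus y}{2}=\tanh\frac x2\,\tanh\frac y2 . \]

An {\it ensemble} is a pair of polynomials $\lambda,\rho$ with nonnegative coefficients, such that $\lambda(1)=\rho(1)=1$ and $\lambda(0)=\rho(0)=\rho'(0)=0$. Let $L(x)=\int_0^x\lambda/\int_0^1\lambda$ and $R(x)=\int_0^x\rho/\int_0^1\rho$. The {\it design rate} is $r=1-L'(1)/R'(1)$. On measures, $\lambda$, $L$ and their derivatives are evaluated with the product $*$, while $\rho$, $R$ and their derivatives are evaluated with $\odot$.

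A family $(c_m)_{m\ge0}$ in $\XX$ is {\it admissible} if

\smallskip
\noindent (C-a) It is continuous, $B(c_m)=e^{-m}$, and $c_m$ is degraded with respect to $c_{m'}$ for $m<m'$ (degradation is recalled in Section \ref{sec:strategy}). In particular $c_0=\Delta_0$.

\smallskip
\noindent (C-b) For $m>0$, $c_m$ is a strictly positive probability density on $\RR$. The map $m\mapsto c_m$ is continuous into $C_0(\RR)$ and real analytic into $L^1(\RR)$.

\smallskip
The main example is the Gaussian channel, for which $c_m$ is normal with mean $4m$ and variance $8m$. We fix an ensemble and an admissible family. Density evolution is the map
\[ T_m:\XX\to\XX,\qquad T_m(a)=c_m*\lambda(\rho(a)). \]
The polynomial $\varphi(x)=\lambda(1-\rho(1-x))$ fixes $0$ and $1$, and $\varphi'(1)=0$. Let $z$ be its largest fixed point in $[0,1)$, so that $\varphi(x)>x$ on $(z,1)$. We study
\[ \FP=\{(m,a)\in(0,\infty)\times\XX\ :\ T_m(a)=a,\ B(a)>z\}. \]
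When $z=0$, and also for regular ensembles, the condition $B(a)>z$ discards only $a=\Delta_\infty$ (Section \ref{sec:examples}). A fixed point is plotted through its {\it GEXIT coordinates}
\[ h=H(c_m),\qquad g=\frac{H\big(\partial_mc_m*L(\rho(a))\big)}{H(\partial_mc_m)} . \]
A path in $\FP$ is {\it piecewise analytic} if each compact interval of parameters splits into finitely many closed intervals on which it is real analytic for the total variation norm.

\begin{theo}\label{theo:curve}
There is a piecewise analytic path $\gamma(t)=(m(t),a(t))\in\FP$, $t\in\RR$, which tends to $(0,\Delta_0)$ as $t\to-\infty$ and behaves as follows as $t\to+\infty$.
\begin{enumerate}
\item[(i)] If $z=0$, it tends to $(m_s,\Delta_\infty)$, where $m_s=\log\big(\lambda'(0)\rho'(1)\big)$ is the stability threshold. Moreover, as an improper integral, $-\int_\gamma g\,dh=r$.
\item[(ii)] If $z>0$, then $m(t)\to0$, and every limit point of $a(t)$ is a fixed point $a$ of $T_0$ with $E(a)\le z\le B(a)$, hence different from $\Delta_0$ and $\Delta_\infty$.
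\end{enumerate}
\end{theo}

In case (i) the EBP area theorem thus holds unconditionally. In case (ii) the curve leaves $h=1$ and comes back to it, as in the familiar C-shaped pictures for regular codes. In both cases the area under any piece of the curve is given by formula (\ref{area}) below.

The {\it BP fixed point} is $a_m=\lim_nT_m^n(\Delta_0)$. The set $I=\{m>0: B(a_m)>z\}$ is an interval with endpoints $0$ and $\bar m$. When $z=0$ or the ensemble is regular, $\bar m$ is the BP threshold.

\begin{theo}\label{theo:BP}
The BP fixed points have the following properties.
\begin{enumerate}
\item[(a)] Near each $(m_0,a_{m_0})$, $m_0\in I$, the set $\FP$ is a single analytic curve, parametrized by the entropy $\eta=H(a)$.
\item[(b)] The map $m\mapsto a_m$ is analytic on $I$ outside an exceptional set. This set is finite, unless $z=0$ and $\bar m=m_s$, in which case it can accumulate only at $\bar m$.
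\item[(c)] If $m\mapsto a_m$ is discontinuous at $m_0\in I$, the curve in (a) folds back: along it,
\[ m=m_0-C(\eta-\eta_0)^{2j}+O(|\eta-\eta_0|^{2j+1}),\qquad \eta_0=H(a_{m_0}), \]
for some $C>0$ and some integer $j\ge1$.
\item[(d)] If $z=0$, all points $(m,a_m)$, $m\in I$, lie in the component of $\FP$ containing $\gamma$.
\end{enumerate}
\end{theo}

Two limitations should be stated. In \cite{MMRU} the whole curve is expected to be smoothly parametrized by entropy. On the unstable branches we exclude neither singular points nor reversals of the entropy; the area theorem is not affected by them. Also, the binary symmetric channel does not satisfy (C-b) and is not covered.

Section \ref{sec:strategy} reduces the existence of the path to three properties of $\FP$. The local one is proved in Section \ref{sec:local} and the other two in Section \ref{sec:ends}, which ends with the proof of Theorem \ref{theo:curve}. Section \ref{sec:positive} contains the spectral arguments, the proof of Theorem \ref{theo:BP} and examples.

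\section{The overall strategy}\label{sec:strategy}

Topological methods provide connected sets of fixed points, which need not contain any path. As in the global theory of Dancer \cite{D} and Buffoni and Toland \cite{BT}, analyticity supplies the paths. The difficulty is that $\XX$ has empty interior among signed measures, and that mass may escape to $+\infty$.

We first collect some standard facts (\cite{RU}, Chapter 4). Set $\hat a(t)=\langle(s-t)_+,a\rangle$ for $t\in[0,1)$. This continuous function and the total mass determine $a$. We write $a\preceq b$, and say that $a$ is {\it degraded} with respect to $b$, if $\hat a\le\hat b$. A continuous, nondecreasing, convex $\psi$ on $[0,1]$ has the form $\psi(s)=\psi(0)+\int(s-t)_+\,\mu(dt)$ for a unique measure $\mu\ge0$ on $[0,1)$, and $\int(1-t)\,d\mu<\infty$. Hence
\begin{equation}\label{rep}
\langle\psi,\delta\rangle=\int\hat\delta\,d\mu\qquad\text{for symmetric $\delta$ of total mass zero.}
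\end{equation}
If $\psi$ is strictly convex, $\mu$ has full support. In particular $E$ is nonincreasing for $\preceq$, while $B$ and $H$ are strictly decreasing. The formulas $\beta_s\odot\beta_e=\beta_{se}$ and
\begin{equation}\label{conv}
\langle\psi,\beta_s*\beta_e\rangle=\frac12\sum_\pm(1\pm se)\,\psi\Big(\frac{|s\pm e|}{1\pm se}\Big)
\end{equation}
show that both products are continuous on $\XX\times\XX$. They also preserve $\preceq$, because for $\psi$ as above the right side of (\ref{conv}) is even and convex in $s$. So $T_m(a)$ is continuous and nondecreasing in $(m,a)$. Since $\Delta_0$ is the least element of $\XX$, the limit $a_m$ exists and is the least fixed point of $T_m$. It is nondecreasing in $m$. It is also left continuous, since its left limit is a fixed point below it.

\begin{lemma}\label{lem:basic}
For $a\in\XX$ and $m\ge0$,
\begin{equation}\label{BE}
B(T_ma)\le e^{-m}\varphi(B(a)),\qquad E(T_ma)\ge E(c_m)\,\varphi(E(a)).
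\end{equation}
On $\FP$ the parameter $m$ is bounded, and $a$ is a positive continuous probability density on $\RR$.
\end{lemma}

\begin{proof}
For the product $*$, the functional $B$ is multiplicative and $E$ is supermultiplicative, by their integral formulas. For $\odot$, the functional $1-E$ is multiplicative and $1-B$ is supermultiplicative. By bilinearity it suffices to check the last claim on $\beta_s,\beta_e$. With $p=B(\beta_s)$ and $q=B(\beta_e)$, it follows from
\[ (p+q-pq)^2-(1-s^2e^2)=2pq(1-p)(1-q)\ge0 . \]
This proves (\ref{BE}), and so $e^m\le\sup_{0<x\le1}\varphi(x)/x$ on $\FP$. Finally $(T_ma)(\RR)=\varphi(a(\RR))$. On $\FP$ we have $a(\RR)\ge B(a)>z$, whence $a(\RR)=1$. Now use (C-b).
\end{proof}

Thus the closure $\overline\FP$ in $[0,\infty)\times\XX$ is compact. Write $o=(0,\Delta_0)$.

\begin{theo}\label{theo:abstract}
Suppose that the hypotheses below hold.
\begin{enumerate}
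\item[(LC)] $\FP$ is locally compact, and each of its points has arbitrarily small neighborhoods within which any two points are joined by a piecewise analytic path.
\item[(IN)] For some $m_1>0$, the intersection of $\overline\FP$ with a neighborhood of $o$ consists of $o$ and an analytic arc $\{(m,a_m):0<m<m_1\}\subset\FP$ tending to $o$.
\item[(NC)] If $\FP_0$ is the component of $\FP$ containing this arc, $\FP_0\cup\{o\}$ is not compact.
\end{enumerate}
Then there is a piecewise analytic path $\gamma:\RR\to\FP_0$ tending to $o$ at $-\infty$, whose limit points at $+\infty$ all lie in $\overline\FP\setminus(\FP\cup\{o\})$.
\end{theo}

\begin{proof}
By (LC), $\FP_0$ is open and closed in $\FP$, and any two points of a connected open subset of $\FP$ are joined within it by a piecewise analytic path. By (NC), some sequence $y_n\in\FP_0$ converges to a point $y\notin\FP\cup\{o\}$.

Exhaust $\FP_0$ by nonempty compact sets $K_j\subset\operatorname{int}K_{j+1}$. The components of $\FP_0\setminus K_j$ are open and their closures meet $K_j$. Those not contained in $K_{j+1}$ therefore meet the compact set $\partial K_{j+1}\subset\FP_0\setminus K_j$, so there are finitely many of them. We may then choose nested components $U_j$ of $\FP_0\setminus K_j$, each containing infinitely many $y_n$. Take $y_{n_j}\in U_j$ with $n_j\to\infty$, and let $\gamma$ join $y_{n_j}$ to $y_{n_{j+1}}$ within $U_j$ during the time interval $[j,j+1]$.

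The limit set at $+\infty$ is connected, contains $y$ and is disjoint from $\FP$. It omits $o$, which is isolated in $\overline\FP\setminus\FP$ by (IN). To finish, join $\gamma(1)$ to the arc in (IN), and let $\gamma$ follow that arc as $t\to-\infty$.
\end{proof}

\section{Hypothesis (LC): signed fixed points}\label{sec:local}

Let $\MM$ be the Banach space of finite signed symmetric measures on $\RR$, with the total variation norm. Let $\MM_0$ and $\MM_1$ consist of those of total mass $0$ and $1$. Both products are bounded bilinear maps on $\MM$, and $B$ and $H$ are bounded linear functionals. By (C-b), $(m,a)\mapsto T_m(a)$ is real analytic from $(0,\infty)\times\MM$ to $\MM$ and continuous into $C_0(\RR)$. It preserves $\MM_1$. Its Jacobian is
\begin{equation}\label{jac}
DT_m(a)\,\delta=\nu*(\omega\odot\delta),\qquad \nu=c_m*\lambda'(\rho(a)),\quad \omega=\rho'(a).
\end{equation}
We also use the {\it averaged Jacobian} $A_m(a,a')=\int_0^1DT_m(a+\theta(a'-a))\,d\theta$, which maps $a'-a$ to $T_m(a')-T_m(a)$.

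Set $\tau_N(a)=|a|(\{|x|>N\})$. Since $|x\boxplus y|\le\min(|x|,|y|)$,
\begin{equation}\label{tail}
\tau_N(a\odot b)\le\tau_N(a)\,\tau_N(b).
\end{equation}

\begin{lemma}\label{lem:compact}
For $m>0$ and $a,a'\in\MM$, the operators $DT_m(a)$ and $A_m(a,a')$ are compact on $\MM$. On $\FP$, the weak and the norm topologies agree.
\end{lemma}

\begin{proof}
As $\rho'(0)=0$, the measure $\omega$ belongs to $\MM$: it has no mass at $+\infty$. By (\ref{tail}), the measures $\omega\odot\delta$ with $\|\delta\|\le1$ are bounded and uniformly tight. Their convolutions with $\nu\in L^1$ form a relatively compact subset of $L^1$, by the Kolmogorov--Riesz criterion. A norm-continuous average of compact operators is compact.

If $(m_n,b_n)\to(m,b)$ weakly in $\FP$, then $\lambda(\rho(b_n))\to\lambda(\rho(b))$ weakly and $c_{m_n}\to c_m$ in $C_0$. Hence the probability densities $b_n=T_{m_n}(b_n)$ converge to $b$ pointwise, and in $L^1$ by Scheff\'e's lemma.
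\end{proof}

The next result allows us to forget the constraint $a\ge0$.

\begin{prop}\label{prop:pos}
Let $(m_0,b)\in\FP$. Every solution $(m,a)\in(0,\infty)\times\MM_1$ of $T_m(a)=a$ sufficiently close to $(m_0,b)$ is a positive measure, and so belongs to $\FP$.
\end{prop}

\begin{proof}
By compactness there is $N$ with $\tau_N(DT_{m_0}(b)\delta)\le\|\delta\|/4$ for all $\delta\in\MM$. The density $b$ has a positive minimum on $[-N,N]$, and $a=T_m(a)$ is uniformly close to it. So in the Jordan decomposition $a=a^+-a^-$, whose terms belong to $\MM$, the part $a^-$ is carried by $\{|x|>N\}$.

Since $\|a^-\|\le\|a-b\|$, the operator $A=A_m(a,a^+)$ is within $1/4$ of $DT_{m_0}(b)$ if $(m,a)$ is close enough to $(m_0,b)$. Now $T_m(a^+)\ge0$, so that
\[ -a=Aa^--T_m(a^+)\le Aa^- . \]
Evaluating on a subset of $\{|x|>N\}$ which carries $a^-$ and is null for $a^+$, we get
\[ \|a^-\|\le\tau_N(Aa^-)\le\|a^-\|/2 . \]
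Hence $a^-=0$. The inequality $B(a)>z$ holds by continuity.
\end{proof}

We use the following consequence of the triangulation of semianalytic sets and of Puiseux's theorem (\cite{Lo}, \cite{BM}).

\begin{thmL}\label{theo:Loj}
Let $V$ be the zero set of a real analytic map between open subsets of Euclidean spaces. Each point of $V$ has arbitrarily small neighborhoods in $V$ within which any two points are joined by a finite concatenation of analytic maps of closed intervals.
\end{thmL}

\begin{prop}\label{prop:LC}
Hypothesis (LC) holds.
\end{prop}

\begin{proof}
By Lemma \ref{lem:compact} and Proposition \ref{prop:pos}, near $(m_0,b)\in\FP$ the set $\FP$ coincides with the zero set of the analytic map
\[ F:(0,\infty)\times\MM_1\to\MM_0,\qquad F(m,a)=a-T_m(a). \]
Its derivative in $a$ at $(m_0,b)$ is a Fredholm operator on $\MM_0$. Let $Y$ be its kernel, $W$ a closed complement of $Y$, and $\Pi$ a projection onto its range. For $\xi\in Y$, the analytic implicit function theorem solves $\Pi F(m,b+\xi+w)=0$ locally and uniquely as $w=w(m,\xi)\in W$. So $\FP$ is locally the image, under the analytic embedding $(m,\xi)\mapsto(m,b+\xi+w(m,\xi))$, of the set
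\[ \{(m,\xi)\ :\ (\mathrm{Id}-\Pi)F(m,b+\xi+w(m,\xi))=0\}. \]
This is a finite system of analytic equations in finitely many variables. Apply Theorem \ref{theo:Loj}.
\end{proof}

\section{Hypotheses (IN) and (NC): the two ends}\label{sec:ends}

\begin{prop}\label{prop:IN}
Hypothesis (IN) holds.
\end{prop}

\begin{proof}
Choose $e_0\in(z,1)$ such that $\kappa=\lambda'(1)\rho'(1-e_0)<1$. Let $(m,a),(m,a')\in\FP$ satisfy $E(a),E(a')>e_0$, and set $A=A_m(a,a')$. We claim that $A$ fixes no nonzero $\delta\in\MM_0$.

The transpose of (\ref{jac}) acts on bounded Lipschitz functions on $\RR$ by
\[ \phi\mapsto\iint\phi(u+x\boxplus y)\,\nu(du)\,\omega(dy). \]
Along the segment from $a$ to $a'$, the measures $\nu$ and $\omega$ are positive, with masses $\lambda'(1)$ and $\rho'(1)$. Also
\[ |\partial_x(x\boxplus y)|\le|\tanh(y/2)|,\qquad \int|\tanh(y/2)|\,\omega(dy)\le\rho'(1-e_0). \]
Take $N$ with $\lambda'(1)\tau_N(\omega)\le1/2$ along the segment. For $|y|\le N$ we have $|x\boxplus y|\le N$. Therefore
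\[ \Lip A^*\phi\le\kappa\Lip\phi,\qquad \osc A^*\phi\le2N\lambda'(1)\rho'(1)\Lip\phi+\tfrac12\osc\phi , \]
and $\osc (A^*)^n\phi\to0$. If $A\delta=\delta\in\MM_0$, then $\int\phi\,d\delta=\int(A^*)^n\phi\,d\delta\to0$, which proves the claim.

Taking $\delta=a'-a$, we see that $\FP\cap\{E>e_0\}$ has at most one point for each $m$. Taking $a'=a$, the Fredholm alternative and the implicit function theorem show that it is locally an analytic graph over $m$.

For each $e\in(z,1)$ and all small $m$ we have $E(c_m)\varphi(e)\ge e$. By (\ref{BE}), $T_m$ then preserves $\{E\ge e\}$, so $a_m\to\Delta_0$ as $m\to0$. Choose $m_1$ with $E(a_m)>e_0$ for $m<m_1$, and consider the neighborhood $\{m<m_1,\ E>e_0\}$ of $o$. A fixed point in it with $m>0$ lies in $\FP$, because $B\ge E$, and hence equals $a_m$. One with $m=0$ satisfies $E\ge\varphi(E)$, so $E=1$ and it equals $\Delta_0$.
\end{proof}

For (NC) we adapt the device of \cite{MMRU}, in which the channel is readjusted at each step so as to keep a functional of the message constant. Schauder's theorem is replaced by its parametric form, due to Browder (\cite{Br}, see also \cite{SS}).

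\begin{thmL}\label{theo:Browder}
Let $K$ be a nonempty compact convex subset of a Hausdorff locally convex space, and $\Phi:[t_0,t_1]\times K\to K$ be continuous. Then some connected subset of $\{(t,a):\Phi(t,a)=a\}$ meets both $\{t_0\}\times K$ and $\{t_1\}\times K$.
\end{thmL}

\begin{prop}\label{prop:NC}
Hypothesis (NC) holds.
\end{prop}

\begin{proof}
Suppose that $\FP_0\cup\{o\}$ is compact, and take $\epsilon>0$ smaller than the minimum of $B$ on it. For $(t,a)\in[\epsilon,1]\times\XX$, set $p=B(T_0a)$ and
\[ \Phi(t,a)=\begin{cases}T_{\log(p/t)}(a)&\text{if }p\ge t,\\[4pt]
\dfrac{1-t}{1-p}\,T_0(a)+\dfrac{t-p}{1-p}\,\Delta_0&\text{if }p<t.\end{cases} \]
This map is continuous into $\XX$, also at $p=t=1$, where $T_0(a)=\Delta_0$. It satisfies $B(\Phi(t,a))=t$. Its fixed point set $\mathcal F$ contains the compact set
\[ Z=\{(B(a),a)\ :\ (m,a)\in\FP_0\cup\{o\}\}. \]

We show that $Z$ is open in $\mathcal F$. Near a point coming from $\FP_0$ we have $p>t>z$. A point of $\mathcal F$ there gives a nearby point $(\log(p/t),a)$ of $\FP$, which lies in $\FP_0$ by (LC). Near $(1,\Delta_0)$, a point of $\mathcal F$ with $p>t$ lies in $Z$ by (IN). One with $p\le t$ satisfies $E(a)\ge E(T_0a)\ge\varphi(E(a))$, which forces $a=\Delta_0$.

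Thus $Z$ is open and closed in $\mathcal F$. It contains the only point of $\mathcal F$ with $t=1$, and no point with $t=\epsilon$. This contradicts Theorem \ref{theo:Browder}.
\end{proof}

\begin{prop}\label{prop:frontier}
Let $(m,a)\in\overline\FP\setminus(\FP\cup\{o\})$. If $z>0$, then $m=0$ and $E(a)\le z\le B(a)$. If $z=0$, then $(m,a)=(m_s,\Delta_\infty)$.
\end{prop}

\begin{proof}
We have $T_m(a)=a$ and $B(a)\ge z$. If $m>0$, then $B(a)=z$, and (\ref{BE}) gives $z\le e^{-m}z$. So $z=0$ and $a=\Delta_\infty$. If $m=0$, then $E(a)\ge\varphi(E(a))$ and $E(a)\ne1$, so $E(a)\le z$.

It remains to identify $m$ when $z=0$, in which case $a=\Delta_\infty$. We follow the proof of the stability condition in \cite{RSU}. Let $(m_n,b_n)\in\FP$ tend to $(m,\Delta_\infty)$. From (\ref{BE}), $e^m\le\varphi'(0)=e^{m_s}$.

For the converse, set $\epsilon_n=E(b_n)>0$. Since $(s-t)_+\le s(1-t)$, we have $b_n\preceq\epsilon_n\Delta_0+(1-\epsilon_n)\Delta_\infty$. Apply $T_{m_n}^k$ for a fixed $k$ and expand the right side, a polynomial in $\epsilon_n$:
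\[ \epsilon_n\ge\epsilon_n\,\varphi'(0)^k\,E(c_{m_n}^{*k})+O(\epsilon_n^2). \]
Hence $\varphi'(0)^kE(c_m^{*k})\le1$. The probability measure $e^me^{-x/2}c_m(dx)$ is even and has finite variance. If $S_k$ is a sum of $k$ independent variables with this law, Jensen's inequality gives
\[ E(c_m^{*k})=e^{-km}\,\mathbb E\,e^{-|S_k|/2}\ge e^{-km-C\sqrt k}. \]
Letting $k\to\infty$, we obtain $\varphi'(0)\le e^m$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:curve}}

By Propositions \ref{prop:LC}, \ref{prop:IN} and \ref{prop:NC}, Theorem \ref{theo:abstract} provides the path. Proposition \ref{prop:frontier} describes its behavior at $+\infty$.

The coordinate $g$ is well defined. Indeed $\widehat{\partial_mc_m}\ge0$ and $B(\partial_mc_m)\ne0$ by (C-a), so $H(\partial_mc_m)<0$ by (\ref{rep}). To compute the area we use the Bethe functional (see \cite{KYMP}). With $b=\rho(a)$, it is
\[ U(m,a)=H(c_m*L(b))+L'(1)\big[H(a\odot b)-H(b)\big]-\frac{L'(1)}{R'(1)}H(R(a)). \]
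It is continuous on $[0,\infty)\times\XX$, with $U(o)=r$ and $U(m,\Delta_\infty)=0$. Differentiate along an analytic piece of $\gamma$, using $L'=L'(1)\lambda$, $R'=R'(1)\rho$ and $c_m*\lambda(b)=a$. The two terms in $H(\dot a\odot b)$ cancel, and
\[ \frac{dU}{dt}=H(\partial_mc_m*L(b))\,\dot m+L'(1)\big[H(a*\dot b)+H(a\odot\dot b)-H(\dot b)\big]. \]
The duality rule of \cite{RU} states that $H(a*a')+H(a\odot a')=H(a)+H(a')$ for $a,a'\in\XX$. Since $\dot b$ has mass zero, the bracket vanishes. Therefore
\begin{equation}\label{area}
\int_{\gamma|_{[t_0,t_1]}}g\,dh=U(\gamma(t_1))-U(\gamma(t_0)).
\end{equation}
For $z=0$, the right side tends to $-r$ as $t_0\to-\infty$ and $t_1\to+\infty$. \qed

\section{Positive Jacobians}\label{sec:positive}

In this section operators act on $\MM_0$, and $\spr$ denotes the spectral radius. The set $\KK=\{\delta\in\MM_0:\hat\delta\ge0\}$ is a closed cone with $\KK\cap-\KK=\{0\}$. It is generating, since $\delta$ is the difference of the elements $\delta^\pm-\|\delta^\pm\|\Delta_0$ of $\KK$. By (\ref{rep}), $H<0$ on $\KK\setminus\{0\}$. We recall the Krein--Rutman theorem (\cite{De}, Section 19).

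\begin{thmL}\label{theo:KR}
Let $A$ be a compact operator preserving a closed generating cone, with $\spr A>0$. Then $\spr A$ is an eigenvalue of $A$ with an eigenvector in the cone, and of $A^*$ with an eigenvector in the dual cone.
\end{thmL}

\begin{prop}\label{prop:PF}
Let $m>0$, let $a,a'\in\XX$ be probability densities on $\RR$, and set $A=A_m(a,a')$. Then $A\KK\subset\KK$. If $\sigma=\spr A>0$, then $\ker(A-\sigma)$ is spanned by an element of $\KK$, and there is a bounded functional $\ell$ with $\ell\circ A=\sigma\ell$ and $\ell>0$ on $\KK\setminus\{0\}$.
\end{prop}

\begin{proof}
Fix $t\in[0,1)$. By (\ref{conv}),
\[ \widehat{\beta_s*\beta_e}(t)=\frac12\sum_\pm\big(|s\pm e|-t(1\pm se)\big)_+ . \]
This is nondecreasing and convex in $s$. For $e\in(t,1)$ it has a corner at $s=(e-t)/(1-et)$, a point which sweeps $(0,1)$ as $e$ varies. In (\ref{jac}), $\nu$ is a mixture of the $\beta_e$ which charges every interval, and $\omega$ is not concentrated at $0$. Hence $s\mapsto\widehat{A\beta_s}(t)$ is bounded, nondecreasing and strictly convex on $[0,1)$. By (\ref{rep}) there is a measure $k_t\ge0$ with full support such that
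\begin{equation}\label{kernel}
\widehat{A\delta}(t)=\int\hat\delta\,dk_t,\qquad\delta\in\MM_0 .
\end{equation}
So $A\KK\subset\KK$, and $\widehat{A\delta}>0$ on $[0,1)$ for $\delta\in\KK\setminus\{0\}$.

Let $\ell$ be the dual eigenvector from Theorem \ref{theo:KR}, and set $\psi(s)=\ell(\beta_s-\Delta_0)$ for $s<1$. Since $\ell\ge0$ on $\KK$, the bounded function $\psi$ is nondecreasing and convex. As in Lemma \ref{lem:compact}, $s\mapsto A\beta_s$ is norm continuous. Thus $A\delta$ is the Bochner integral of $A(\beta_s-\Delta_0)$ against the mixing measure of $\delta$, and applying $\ell$ gives $\ell(\delta)=\langle\psi,\delta\rangle$. By (\ref{rep}), $\ell(\delta)=\int\hat\delta\,d\mu$ for a measure $\mu\ge0$, $\mu\ne0$. For $\delta\in\KK\setminus\{0\}$ we conclude that $\sigma\ell(\delta)=\int\widehat{A\delta}\,d\mu>0$.

Testing $\ell\circ A=\sigma\ell$ on the measures $\beta_s-\Delta_0$ gives $\int k_t\,\mu(dt)=\sigma\mu$. If $A\delta=\sigma\delta$, then (\ref{kernel}) implies
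\[ \sigma|\hat\delta(t)|\le\int|\hat\delta|\,dk_t . \]
The two sides have the same integral against $\mu$, and it is finite because $|\hat\delta(t)|\le(1-t)\|\delta\|$. So equality holds for some $t$. As $k_t$ has full support, $\hat\delta$ does not change sign, that is, $\delta\in\pm\KK$. Thus $\ell$ is injective on $\ker(A-\sigma)$, which is therefore a line.
\end{proof}

The next argument is that of Crandall and Rabinowitz \cite{CR} at a simple eigenvalue.

\begin{prop}\label{prop:smooth}
If $(m,a)\in\FP$ and $\spr DT_m(a)\le1$, then near $(m,a)$ the set $\FP$ is a single analytic curve, parametrized by $H$.
\end{prop}

\begin{proof}
Set $A=DT_m(a)$ and $v=\partial_mT_m(a)$. By monotonicity $v\in\KK$, and $v\ne0$ since $B(v)=-B(a)$. Locally $\FP$ is the zero set of the map $F$ in Proposition \ref{prop:LC}, whose derivative is $(\dot m,\delta)\mapsto\delta-A\delta-\dot m\,v$.

If $\spr A<1$, this derivative is onto, with kernel spanned by $(1,\sum_{n\ge0}A^nv)$. If $\spr A=1$, Proposition \ref{prop:PF} and the Fredholm alternative show that $\mathrm{Id}-A$ has range $\ker\ell$, which does not contain $v$. The derivative is again onto, with kernel spanned by $(0,\delta_0)$ for some $\delta_0\in\KK$.

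In both cases $\FP$ is locally an analytic curve whose tangent has its second component in $\KK\setminus\{0\}$. There $H\ne0$, so $H$ is an analytic coordinate on the curve.
\end{proof}

To place the BP fixed points in this class, we test the difference of two solutions against the positive dual eigenvector of an averaged Jacobian, a technique used for abstract folds in \cite{CTZ}.

\begin{prop}\label{prop:stable}
For $m\in I$, $\spr DT_m(a_m)\le1$.
\end{prop}

\begin{proof}
For $0<m'<m$, set $\delta=a_m-a_{m'}\in\KK$ and $A=A_m(a_{m'},a_m)$. Then
\[ \delta=A\delta+v,\qquad v=T_m(a_{m'})-T_{m'}(a_{m'})\in\KK , \]
and $v\ne0$ because $B(v)<0$. If $\sigma=\spr A>0$, Proposition \ref{prop:PF} gives $(1-\sigma)\ell(\delta)=\ell(v)>0$. So $\spr A<1$ in any case. As $m'\uparrow m$, left continuity and Lemma \ref{lem:compact} show that $A\to DT_m(a_m)$ in norm. The spectral radius is continuous on compact operators.
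\end{proof}

\subsection{Proof of Theorem \ref{theo:BP}}

Part (a) follows from Propositions \ref{prop:smooth} and \ref{prop:stable}.

For (b), note that $a$ determines $m$ on $\FP$, through $B(a)=e^{-m}B(T_0a)$. Hence $H(a_m)$ is strictly decreasing on $I$. Let $m_0\in I$, and let $b$ be the limit of $a_m$ from the left at $m_0$ or, if $m_0<\bar m$, from the right. Then $(m_0,b)\in\FP$, and $\spr DT_{m_0}(b)\le1$ by continuity. By Proposition \ref{prop:smooth}, near this point $\FP$ is an analytic curve $(m(\eta),a(\eta))$.

The curve contains the points $(m,a_m)$ for $m$ close to $m_0$ on the chosen side, and their parameters lie on one side of $H(b)$. So $m(\eta)$ is not constant, and its derivative has no zero in a punctured neighborhood of $H(b)$. Inverting it, we find that $a_m$ is analytic in an open interval ending at $m_0$. The exceptional set therefore has no accumulation point in $I$, nor at $0$, by (IN). If $\bar m\in I$, it is finite. If $\bar m\notin I$, then $(\bar m,a_{\bar m})\in\overline\FP\setminus\FP$ by left continuity, and Proposition \ref{prop:frontier} gives $z=0$ and $\bar m=m_s$.

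For (c), let $b\ne a_{m_0}$ be the right limit at $m_0$. Every fixed point $a$ of $T_m$ with $m>m_0$ satisfies $a\succeq a_m\succeq b$, so $H(a)\le H(b)<H(a_{m_0})$. Thus $m(\eta)\le m_0$ near $\eta_0$. A nonconstant analytic function with a local maximum has the stated expansion.

For (d), fix $m_0\in I$ and apply Theorem \ref{theo:Browder} to $T_m$, $0\le m\le m_0$, on the invariant compact convex set $K=\{a\in\XX:a\preceq a_{m_0}\}$. On $K$, both $B$ and $E$ are positive. The only fixed point in $K$ is $a_{m_0}$ for $m=m_0$, and $\Delta_0$ for $m=0$, by (\ref{BE}). We obtain a connected subset of $\FP\cup\{o\}$ containing $o$ and $(m_0,a_{m_0})$. By (LC) and (IN), $\FP_0\cup\{o\}$ is open and closed in $\FP\cup\{o\}$, so $(m_0,a_{m_0})\in\FP_0$. \qed

\subsection{Some channels and ensembles}\label{sec:examples}

For the Gaussian channel,
\[ c_m(x)=(16\pi m)^{-1/2}\exp\Big(\frac x2-\frac{x^2}{16m}-m\Big). \]
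This is holomorphic in $\operatorname{Re}m>0$ with values in $L^1\cap C_0$. The family is increasing for $\preceq$, because $c_{m+m'}=c_m*c_{m'}$, and so it is admissible. For Rayleigh fading known at the receiver, one averages the Gaussian family over an exponential law of mean $q=e^m-1$. This preserves monotonicity and gives
\[ c_m(x)=\frac1{4\sqrt{q(1+q)}}\exp\Big(\frac x2-\frac{|x|}2\sqrt{1+1/q}\Big), \]
which is admissible as well.

If $\varphi(x)\le x$ on $[0,z]$, then by (\ref{BE}) the only fixed point with $m>0$ outside $\FP$ is $\Delta_\infty$, and $\bar m$ is the BP threshold. This is trivially so when $z=0$. It also holds for the regular ensembles $\lambda(x)=x^j$, $\rho(x)=x^k$ with $j,k\ge2$. For them $\varphi'$ is log-concave and vanishes at $0$ and $1$, so $\varphi$ has exactly one fixed point in $(0,1)$. These ensembles fall under case (ii) of Theorem \ref{theo:curve}. Their BP fixed point has finitely many jumps, and the BP threshold is a fold.

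The regular ensembles with $j=1$ have a concave $\varphi$, and $z=0$. For an irregular example, take $\lambda(x)=(x+x^2)/2$ and $\rho(x)=x^5$. With $u=1-x\in(0,1)$, we have $1-\varphi(x)=u^5(3-u^5)/2<u$, so again $z=0$. On every admissible channel, the EBP curve of this ensemble ends where $B(c_m)=2/5$ and encloses the area $3/5$.

\begin{thebibliography}{99}

\bibitem{BM} E. Bierstone and P. D. Milman, Semianalytic and subanalytic sets, {\it Publ. Math. IH\'ES} 67 (1988), 5--42.

\bibitem{Br} F. E. Browder, On continuity of fixed points under deformations of continuous mappings, {\it Summa Brasil. Math.} 4 (1960), 183--191.

\bibitem{BT} B. Buffoni and J. Toland, {\it Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

\bibitem{CTZ} M. Calanchi, C. Tomei and A. Zaccur, Global folds between Banach spaces as perturbations, arXiv preprint, 2017.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation, perturbation of simple eigenvalues, and linearized stability, {\it Arch. Rational Mech. Anal.} 52 (1973), 161--180.

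\bibitem{D} E. N. Dancer, Global structure of the solutions of non-linear real analytic eigenvalue problems, {\it Proc. London Math. Soc.} 27 (1973), 747--765.

\bibitem{De} K. Deimling, {\it Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{KRU} S. Kudekar, T. Richardson and R. Urbanke, Spatially coupled ensembles universally achieve capacity under belief propagation, {\it IEEE Trans. Inform. Theory} 59 (2013), 7761--7813.

\bibitem{KYMP} S. Kumar, A. J. Young, N. Macris and H. D. Pfister, Threshold saturation for spatially coupled LDPC and LDGM codes on BMS channels, {\it IEEE Trans. Inform. Theory} 60 (2014), 7389--7415.

\bibitem{Lo} S. {\L}ojasiewicz, Triangulation of semi-analytic sets, {\it Ann. Scuola Norm. Sup. Pisa} 18 (1964), 449--474.

\bibitem{MMRU} C. M\'easson, A. Montanari, T. Richardson and R. Urbanke, The generalized area theorem and some of its consequences, {\it IEEE Trans. Inform. Theory} 55 (2009), 4793--4821.

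\bibitem{MMU} C. M\'easson, A. Montanari and R. Urbanke, Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding, {\it IEEE Trans. Inform. Theory} 54 (2008), 5277--5307.

\bibitem{RaU} V. Rathi and R. Urbanke, Existence proofs of some EXIT like functions, {\it Proc. IEEE Int. Symp. Inform. Theory}, 2007.

\bibitem{RSU} T. Richardson, A. Shokrollahi and R. Urbanke, Design of capacity-approaching irregular low-density parity-check codes, {\it IEEE Trans. Inform. Theory} 47 (2001), 619--637.

\bibitem{RU} T. Richardson and R. Urbanke, {\it Modern Coding Theory}, Cambridge University Press, 2008.

\bibitem{SS} E. Solan and O. N. Solan, Browder's theorem with general parameter space, {\it J. Fixed Point Theory Appl.} 24 (2022).

\end{thebibliography}

\end{document}
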